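\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Flat}{\mathbb{F}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Nor}{\mathscr{N}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\supp}{supp}

\title{On the mass measure of flat chains with coefficients in a group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Alberti and Marchese proved that a flat $k$-chain $T$ of finite mass in $\R^d$, with coefficients in a normed abelian group $G$, is the restriction of a $G$-cycle to a Borel set. We show that for $k=1$ and $k=d-1$ the mass measure of $T$ is also the restriction of the mass measure of a \emph{real} cycle, with the same mass bound and for every $G$. This holds for all $k$ if the characters of $G$ separate points. For every $2\le k\le d-2$ it fails in general: we construct a nonzero $G$-cycle which is singular with respect to all real normal $k$-currents. This settles two questions of Alberti and Marchese.
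\end{abstract}

\maketitle

\section{Introduction}

A flat chain $T$ with finite mass carries a measure $\mu_T$, whatever its group of coefficients, and one would like to know which measures arise in this way. The main theorem of \cite{AM} reduces the problem to cycles: if $1\le k<d$, every $k$-dimensional flat $G$-chain $T$ of finite mass in $\R^d$ is the restriction of a $G$-cycle of mass at most $(2+\eps)\M(T)$.

For $G=\R$ this gives strong information on $\mu_T$, because real cycles can be tested against differential forms. No such duality is available for a general group, and it is asked in \cite[Questions 4.3 and 4.4]{AM} whether the consequences for $\mu_T$ remain true. The answer is known to be positive for finite dimensional vector spaces \cite{AM}, and for groups without nonconstant paths of finite length, whose chains of finite mass are rectifiable \cite{Wh}. For $G=\R/\Z$ it follows from the lifting theorem proved in \cite{AM} for $k=1,d-1$, and recently in \cite{GMRT} for all $k$.

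We determine exactly the dimensions in which the theorem of \cite{AM} can be strengthened, for all groups, so as to produce a real cycle as well. Throughout, $K\subset\R^d$ is compact and convex with nonempty interior, and $G$ is a complete normed abelian group. The following result is proved in Section \ref{s:positive}.

\begin{theorem}\label{t:main}
Let $1\le k<d$ and let $T\in\F_k^G(K)$ have finite mass. Assume that
\begin{itemize}
\item[(a)] $k=1$, or
\item[(b)] $k=d-1$, or
\item[(c)] the continuous homomorphisms $G\to\R/\Z$ separate the points of $G$.
\end{itemize}
Then for every $\eps>0$ there exist $T'\in\Nor_k^G(K)$, a real normal current $N\in\Nor_k(K)$ and a Borel set $E\subset K$ such that
\begin{itemize}
\item[(i)] $\bd T'=0$ and $\bd N=0$,
\item[(ii)] $T=T'\res E$ and $\mu_T=\mu_N\res E$,
\item[(iii)] $\M(T')\le(2+\eps)\M(T)$ and $\M(N)\le(2+\eps)\M(T)$.
\end{itemize}
\end{theorem}

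Case (c) includes all locally compact groups and all Banach spaces. We deduce it from \cite{GMRT}, which is used nowhere else. Our principal result is that in every remaining pair of dimensions some assumption on $G$ is necessary.

\begin{theorem}\label{t:counter}
There is a separable, complete, normed abelian group $G$ with the following property. For every $2\le k\le d-2$ there is a nonzero $T\in\Nor_k^G(K)$ with $\bd T=0$ such that $\mu_T\perp\mu_S$ for every real flat $k$-chain $S$ of finite mass.
\end{theorem}

The two theorems answer \cite[Questions 4.3 and 4.4]{AM}. The bundle $V_k$ is recalled in \S\ref{s:real}.

\begin{corollary}\label{c:questions}
Let $1\le k<d$.
\begin{itemize}
\item[(i)] The property ``$V_k(\mu_T,x)\ne\{0\}$ for $\mu_T$-a.e.\ $x$'' holds for all $G$ and all $T\in\F_k^G(K)$ of finite mass if and only if $k\in\{1,d-1\}$.
\item[(ii)] For every $G$ and every $T\in\F^G_{d-1}(K)$ of finite mass, $\mu_T=\int_I\mathcal H^{d-1}\res E_t\,dt$, where $I$ is a compact interval and the sets $E_t$ are $(d-1)$-rectifiable.
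\end{itemize}
\end{corollary}

A weaker property, expressed by the decomposability bundle $V(\mu,\cdot)$ of \cite{AM16}, holds without any restriction.

\begin{theorem}\label{t:bundle}
Let $1\le k<d$ and let $T\in\F_k^G(K)$ have finite mass. Then $\dim V(\mu_T,x)\ge k$ for $\mu_T$-a.e.\ $x$.
\end{theorem}

The proof of Theorem \ref{t:counter} has two parts. In Section \ref{s:measure} we build weights on $\R^4$ for which every \emph{integral} surface spanning a given curve has weighted area at least one, and which converge to a measure that carries no real flat $2$-chain. In Section \ref{s:group} we use the weighted filling area as a norm on a group of $1$-cycles, and obtain both $G$ and $T$.

The closest constructions are those of Schioppa \cite{Sch} and of Alberti, Bellettini, Marchese and Tak\'a\v{c} \cite{ABMT}; the latter is related to an example announced by M\'ath\'e. As in \cite{ABMT}, we alternate a non-integrable oscillation of a field of hyperplanes with a concentration of mass. The measure in $\R^3$ built there, however, carries no $2$-dimensional $G$-chain, by Corollary \ref{c:questions}(ii). The new point is to find oscillations which real currents can exploit and integral currents cannot. For this we use calibrations which are valid only on simple $2$-vectors. A related difference between real and integral chains, concerning ellipticity of area integrands, was found by Burago and Ivanov \cite{BI}.

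\section{Flat chains and their mass measures}

\subsection{Notation}
We use the notation of \cite{AM} and refer to \cite{Fl,Wh} for the basic theory. Thus $\F_k^G(K)$ and $\Nor_k^G(K)$ are the groups of flat and of normal $G$-chains, and $G$ is omitted when it is $\R$. Mass and flat norm are denoted by $\M$ and $\Flat$, and $\mu_T(B):=\M(T\res B)$. The letter $C$ denotes constants which may change from line to line.

If $T_n\to T$ in flat norm and $\varphi\ge0$ is continuous, then
\begin{equation}\label{e:lsc}
\int\varphi\,d\mu_T\le\liminf_n\int\varphi\,d\mu_{T_n}.
\end{equation}
Every $T$ of finite mass is a flat limit of polyhedral chains $P_n$ with $\mu_{P_n}\rightharpoonup\mu_T$. Hence the usual local mass estimates for smooth maps, homotopies and Lipschitz changes of coefficients extend from polyhedral chains to $T$.

\subsection{Real flat chains}\label{s:real}
For $x\in\supp\mu$, the space $V_k(\mu,x)$ consists of the $k$-vectors $v$ for which some real normal $k$-cycle $N$ satisfies $\M((N-v\mu)\res B(x,r))=o(\mu(B(x,r)))$ as $r\to0$. By \cite[Theorem 6.4]{AM16}, $V_1(\mu,\cdot)=V(\mu,\cdot)$ $\mu$-almost everywhere.

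\begin{theorem}[{\cite[Theorems 1.1--1.3]{AM}}]\label{t:AM}
Let $1\le k<d$.
\begin{itemize}
\item[(i)] If $T\in\F_k^G(K)$ has finite mass and $\eps>0$, then $T=T'\res E$ for a Borel set $E$ and a cycle $T'\in\Nor_k^G(K)$ with $\M(T')\le(2+\eps)\M(T)$.
\item[(ii)] For a measure $\mu$ on $K$ and a $k$-vector field $\tau\in L^1(\mu)$, the current $\tau\mu$ is a flat chain if and only if $\tau(x)\in V_k(\mu,x)$ for $\mu$-a.e.\ $x$.
\item[(iii)] Every $S\in\F_{d-1}(K)$ of finite mass is an integral $\int_IR_t\,dt$ of multiplicity-one rectifiable currents, with $I$ a compact interval and $\M(S)=\int_I\M(R_t)\,dt$.
\end{itemize}
\end{theorem}

Real flat chains of finite mass are the limits in mass of normal currents \cite[4.1.17]{Fe}. If $S$ is such a chain and $\rho\in L^1(\mu_S)$, then so is $\rho S$.

\subsection{Singular measures}
We call a Radon measure on $\R^d$ \emph{$k$-singular} if it is singular with respect to $\mu_S$ for every real flat $k$-chain $S$ of finite mass. This property is local and invariant under diffeomorphisms.

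\begin{lemma}\label{l:reduction}
Suppose that $0$ is the only chain of finite mass in $\F_k^G(K)$ whose mass measure is $k$-singular. Then the conclusion of Theorem \ref{t:main} holds for every $T\in\F_k^G(K)$ of finite mass.
\end{lemma}

\begin{proof}
Call a Borel set $B$ good if $\mu_T\res B$ is the mass measure of a real flat $k$-chain. Borel subsets and countable disjoint unions of good sets are good, so there is a good set $B$ of maximal measure. If $T\res B^c\neq0$, then $\mu_T\res B^c$ has a nonzero absolutely continuous part $\rho\mu_S$ with respect to some $\mu_S$. The chain $\rho S$ then gives a good subset of $B^c$ of positive measure, which is impossible.

Thus $\mu_T=\mu_S$ for some $S\in\F_k(K)$. Apply Theorem \ref{t:AM}(i) to $T$ and to $S$, and let $E$ be the intersection of the two resulting sets.
\end{proof}

\section{Proof of Theorem \ref{t:main} and Theorem \ref{t:bundle}}\label{s:positive}

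We first recall the width functions of Alberti, Cs\"ornyei and Preiss, in the form given by \cite[Lemma 4.12 and \S7]{AM16}. Let $C(e,\alpha)$ be the closed cone with unit axis $e$ and angle $\alpha\in(0,\pi/2)$. Suppose that $V(\mu,x)\cap C(e,\alpha)=\{0\}$ on a Borel set $B$. After a $\mu$-null set is removed from $B$, for every compact $F\subset B$ and every $\delta>0$ there is a smooth $f:\R^d\to[0,\delta]$ with
\begin{equation}\label{e:width}
0\le\bd_ef\le1,\qquad \bd_ef=1\ \text{on }F,\qquad \bigl|df|_{e^\perp}\bigr|\le1/\tan\alpha .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:bundle}]
Suppose that $\dim V(\mu_T,\cdot)<k$ on a set of positive measure, and fix $\alpha$ close to $\pi/2$. By compactness of the Grassmannians, there is an orthonormal basis $(e_i)$ such that, on a set of positive measure, $V(\mu_T,x)\cap C(e_i,\alpha)=\{0\}$ for all $i\ge k$. We obtain a compact set $F$ with $\mu_T(F)>0$ and, for each $\delta$, functions $f_k,\dots,f_d$ satisfying \eqref{e:width} for the respective axes.

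Set $\Psi_\delta(x):=x-\sum_{i\ge k}f_i(x)e_i$. On $F$, the differential $d\Psi_\delta$ is within $d/\tan\alpha$ of a projection of rank $k-1$. Thus, if $\alpha$ was chosen close enough to $\pi/2$,
\[
\M\bigl((\Psi_\delta)_\sharp(T\res F)\bigr)\le\int_F\|\Lambda_kd\Psi_\delta\|\,d\mu_T\le\tfrac12\M(T\res F).
\]
The maps $\Psi_\delta$ are equi-Lipschitz and converge uniformly to the identity as $\delta\to0$. By the homotopy formula and polyhedral approximation, $(\Psi_\delta)_\sharp(T\res F)\to T\res F$ in flat norm. This contradicts \eqref{e:lsc}.
\end{proof}

In codimension one we use Ambrosio's idea of studying a metric space valued $BV$ function through its distances from points \cite{Am}.

\begin{proposition}\label{p:codim1}
If $T\in\F_{d-1}^G(K)$ has finite mass and $\mu_T$ is $(d-1)$-singular, then $T=0$.
\end{proposition}

\begin{proof}
Write $T=T'\res E$ as in Theorem \ref{t:AM}(i), and set $\nu:=\mu_{T'}\res E^c$. By the cone construction, $T'=\bd u$ for a flat $d$-chain $u$. In top dimension flat norm and mass agree, so $u$ is a compactly supported, separably valued function in $L^1(\R^d;G)$.

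For a measure $\sigma$ and $h\in\R^d$, put $\sigma_h(B):=|h|\int_0^1\sigma(B+th)\,dt$. The homotopy formula for translations gives
\begin{equation}\label{e:transl}
\|u(\cdot+h)-u\|\,\Leb^d\le(\mu_{T'})_h .
\end{equation}
Let $(g_i)$ be dense in the range of $u$ and set $u_i:=\|u-g_i\|-\|g_i\|$. These real functions also satisfy \eqref{e:transl}, so they are $BV$ and $|Du_i|\le\mu_{T'}$. Since $|Du_i|$ is the mass measure of a real normal $(d-1)$-current, it is singular with respect to $\mu_T=\mu_{T'}\res E$. Hence $|Du_i|\le\nu$, and therefore $|u_i(\cdot+h)-u_i|\Leb^d\le\nu_h$. Taking the supremum over $i$, we get
\begin{equation}\label{e:transl2}
\|u(\cdot+h)-u\|\,\Leb^d\le\nu_h .
\end{equation}

For $r>0$ and $y\in[0,r]^d$, let $u_{r,y}$ be the polyhedral chain with multiplicity $u(z)$ on $z+[0,r]^d$, for each $z\in y+r\Z^d$. The mean over $y$ of $\M(u_{r,y}-u)$ is at most $Cr$. For a nonnegative $\varphi\in C_c(\R^d)$, by \eqref{e:transl2} the mean of $\int\varphi\,d\mu_{\bd u_{r,y}}$ is at most
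\[
\frac1r\sum_{l=1}^d\int\bigl(\varphi(x)+o(1)\bigr)\|u(x+re_l)-u(x)\|\,dx\le C\int\varphi\,d\nu+o(1)
\]
as $r\to0$, with $C=d$. Choose $y=y(r)$ so that $r^{-1/2}\M(u_{r,y}-u)+\int\varphi\,d\mu_{\bd u_{r,y}}$ does not exceed its mean. Then $\bd u_{r,y}\to T'$, and \eqref{e:lsc} gives $\int\varphi\,d\mu_{T'}\le C\int\varphi\,d\nu$. Thus $\mu_{T'}\le C\nu$, and $\M(T)=\mu_{T'}(E)=0$.
\end{proof}

For case (c) we need the following result \cite[Corollary 1.6 and the comment after it]{GMRT}: every flat chain of finite mass with coefficients in $\R/\Z$ is the image, under the quotient map, of a real flat chain of finite mass.

\begin{proposition}\label{p:char}
Assume {\rm(c)}. If $T\in\F_k^G(K)$ has finite mass and $\mu_T$ is $k$-singular, then $T=0$.
\end{proposition}

\begin{proof}
Every continuous homomorphism $\chi:G\to\R/\Z$ is Lipschitz. Indeed, choose $r>0$ such that $\|\chi(g)\|<1/4$ whenever $\|g\|\le r$. If $0<\|g\|\le r$ and $n:=\lfloor r/\|g\|\rfloor$, then $\|i\chi(g)\|<1/4$ for $i=1,\dots,n$, which forces $n\|\chi(g)\|<1/4$. So $\|\chi(g)\|\le\|g\|/(2r)$, and this bound is trivial when $\|g\|>r$.

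Applying $\chi$ to the coefficients gives a chain $\chi T$ with $\mu_{\chi T}\le C\mu_T$. By the quoted result, also $\mu_{\chi T}\le\mu_S$ for a real flat chain $S$ of finite mass. Hence $\chi T=0$.

The chain $T$ has coefficients in a separable closed subgroup $G_0$, whose points are separated by countably many of the $\chi$. Almost every slice of $T$ by a $(d-k)$-plane parallel to a coordinate plane is a $0$-chain of finite mass, that is, a $G_0$-valued measure \cite[Theorem 2.2 and Proposition 3.1]{Wh}. Slicing commutes with each $\chi$, so almost all these measures vanish. A flat chain with this property is zero \cite[Theorem 3.2]{Wh}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We check the hypothesis of Lemma \ref{l:reduction}. In cases (b) and (c) it is given by Propositions \ref{p:codim1} and \ref{p:char}. In case (a), Theorem \ref{t:bundle} provides a Borel unit vector field $\tau\in V_1(\mu_T,\cdot)$, and $\tau\mu_T$ is a real flat chain by Theorem \ref{t:AM}(ii).
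\end{proof}

\section{A measure which obstructs only integral surfaces}\label{s:measure}

We work in $\R^4$. We identify vectors with covectors, use Euclidean norms, and denote by $\iota_\xi$ the adjoint of $\xi\wedge\cdot$\,. For a $2$-vector $P$, in any orthonormal coordinates, $\sum_{i=1}^4|\iota_{dx^i}P|^2=2|P|^2$. Therefore
\begin{equation}\label{e:three}
\sum_{i=1}^3|\iota_{dx^i}P|\ge|P| .
\end{equation}
For $w\in L^1(\R^4)$ we write $\|w\|_*:=\sup\{\int\varphi w:\ |\varphi|\le1,\ \mathrm{Lip}(\varphi)\le1\}$. The letter $\lambda$ always denotes a smooth $1$-form with compact support.

\subsection{Barriers}
Let $D$ be the oriented square $[0,1]^2\times\{0\}$ and let $\Gamma:=\bd D$. Cutting off an angle form, we find $\lambda_0$ which is closed near $\Gamma$ and satisfies $\Gamma(\lambda_0)=1$. Fix bounded open sets $O\Subset O'$ with $\supp d\lambda_0\subset O$ and $\overline{O'}\cap\supp\Gamma=\emptyset$. Let $\mathscr Z$ be the class of integer rectifiable $2$-currents $Z$ in $O$ which have finite mass, have no boundary in $O$, and satisfy $Z(d\lambda_0)=1$.

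A \emph{system} is a finite list $X=(\xi_i)$ of smooth $1$-forms with compact support in $O'$. We write $X\cup Y$ for the concatenation of two lists. For a $2$-vector $P$ and a $2$-form $U$ we set
\[
w_X:=\sum_i|\xi_i|,\qquad \Phi_X(x,P):=\sum_i|\iota_{\xi_i(x)}P|,\qquad
\En(X,U):=\sum_i\int\frac{|\xi_i\wedge U|^2}{|\xi_i|}\,dx,
\]
with $0/0:=0$. Note that $\Phi_X(x,P)\le w_X(x)|P|$. For $Z\in\mathscr Z$ let $\Phi_X(Z):=\int_O\Phi_X(x,\vec Z)\,d\mu_Z$.

We call $X$ a \emph{barrier} if $\inf_{Z\in\mathscr Z}\Phi_X(Z)>1$, and \emph{coercive} if $\Phi_X(x,P)\ge c|P|$ on $O$ for some $c>0$. If $\zeta\in C_c^\infty(O')$ equals $c>0$ on $O$, then $(\zeta dx^1,\zeta dx^2,\zeta dx^3)$ is coercive by \eqref{e:three}, and it is a barrier when $c$ is large. A \emph{block} is a form $g\xi$, where $0\le g\in C_c^\infty(O')$ and $\xi$ is a constant unit covector.

Integrality enters through the next lemma, whose hypothesis concerns only simple $2$-vectors.

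\begin{lemma}\label{l:replace}
Let $X$ be coercive, let $g\xi$ be a block such that $X\cup(g\xi)$ is a barrier, and let $Y_n$ be systems. Suppose that for every unit covector $\gamma\perp\xi$ there is a bounded smooth $1$-form $\beta$ such that
\begin{equation}\label{e:calib}
g(x)\,\langle\xi\wedge\gamma+(d\beta)(nx),P\rangle\le\Phi_{Y_n}(x,P)
\end{equation}
for all $n$, all $x$ and all simple $P$. Then $X\cup Y_n$ is a barrier for all large $n$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are $Z_n\in\mathscr Z$ with $\Phi_{X\cup Y_n}(Z_n)\le1+1/n$. Their masses are bounded by coercivity. By the Federer--Fleming compactness theorem \cite[27.3]{Si} we may assume that $Z_n\rightharpoonup Z\in\mathscr Z$. The functional $\Phi_X$ is the supremum of $Z\mapsto\sum_iZ(\xi_i\wedge\gamma_i)$ over test $1$-forms in $O$ with $|\gamma_i|\le1$. Hence $\liminf\Phi_X(Z_n)\ge\Phi_X(Z)$.

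Take finitely many unit covectors $\gamma_l\perp\xi$, with associated forms $\beta_l$, and functions $0\le\varphi_l\in C^\infty_c(O)$ with $\sum\varphi_l\le1$. The form $(d\beta_l)(nx)$ has a primitive of size $O(1/n)$, and $Z_n$ has no boundary in $O$. So $Z_n(\varphi_lg\,(d\beta_l)(n\,\cdot))\to0$, and \eqref{e:calib} yields
\[
\liminf_n\Phi_{Y_n}(Z_n)\ge\int_O g\,\Bigl\langle\sum_l\varphi_l\gamma_l,\iota_\xi\vec Z\Bigr\rangle\,d\mu_Z .
\]
Since $\iota_\xi\vec Z\perp\xi$, the supremum of the right side is $\Phi_{(g\xi)}(Z)$. Thus $\Phi_{X\cup(g\xi)}(Z)\le1$, a contradiction.
\end{proof}

\subsection{Concentration}
Given a constant $2$-form $\Omega$, we want to modify a barrier slightly so that some bounded form $\Omega+d\lambda$, with $\lambda$ small, almost vanishes on it. The first operation removes the component of a form which is normal to a block.

\begin{lemma}\label{l:conc}
Let $X$ be coercive and let $g\xi$ be a block such that $X\cup(g\xi)$ is a barrier. Let $U$ be a smooth $2$-form, set $W:=U-\xi\wedge\iota_\xi U$, and let $\delta>0$. There exist a block $g'\xi$, a form $\lambda$ and an open set $A\supset\supp g'$ such that
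\begin{itemize}
\item[(i)] $X\cup(g'\xi)$ is a barrier, $\supp g'\subset\supp g$, and $\|g'-g\|_*<\delta$;
\item[(ii)] $\|\lambda\|_\infty+\|d\lambda\|_{L^1}<\delta$, and $|U+d\lambda|\le|U|+\delta$ everywhere;
\item[(iii)] $\Leb^4(A)<\delta$, and $|U+d\lambda-W|<\delta$ on $A$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\xi=ds$ with $s$ linear. Fix a cutoff $0\le\zeta\le1$ equal to $1$ near $\supp g$. Choose smooth periodic functions $\rho\ge0$ and $0\le q\le1$ on $\R$ such that $\rho$ has mean $1$, $q=1$ near $\supp\rho$, and the mean $\bar q$ of $q$ is small. Let $H$ be a periodic primitive of $\bar q-q$. Set
\[
g':=g\,\rho(ns),\qquad\lambda:=n^{-1}H(ns)\,\zeta\,\iota_\xi U,
\]
and let $A$ be the interior of $\{\zeta\,q(ns)=1\}$.

Condition \eqref{e:calib} holds with $\beta=H_1(s)\gamma$, where $H_1'=\rho-1$. This gives (i) for large $n$. Moreover
\[
d\lambda=-\zeta\,q(ns)\,\xi\wedge\iota_\xi U+O(\bar q)+O(1/n),
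\]
and $\int\zeta\,q(ns)\to\bar q\int\zeta$. Since $W\perp\xi\wedge\iota_\xi U$, properties (ii) and (iii) follow by taking first $\bar q$ small and then $n$ large.
\end{proof}

\subsection{Twisting}
The second operation decreases the tangential component $W$. It uses the following periodic forms. Here $\star$ is the Hodge operator of $\R^3$.

\begin{lemma}\label{l:periodic}
For every $L>0$ there are a smooth periodic $1$-form $a$ and a smooth periodic function $f$ on $\R^3$, and a constant $C_0\ge1$, such that
\begin{itemize}
\item[(i)] $|df|\le1$, and the mean of $a\wedge df$ has norm at least $L$;
\item[(ii)] for every unit covector $\gamma$ there are a smooth periodic $1$-form $\beta$ and a function $c$ with $|c|\le C_0$ and $|d\beta-a\wedge\gamma-c\star\gamma|\le2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $m$ be large, let $\eta_j:=(1,j,j^2)$ for $j=1,\dots,m$, and choose signs $\sigma_j$. Put
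\[
a:=\sum_j\sigma_j\cos(\eta_j\cdot x)\,dx^1,\qquad F:=\sum_j\sigma_j\frac{\sin(\eta_j\cdot x)}{|\eta_j|},\qquad f:=\frac{F}{\|dF\|_\infty}.
\]
By the argument of Salem and Zygmund \cite{SZ}, the signs can be chosen so that $\|dF\|_\infty\le C\sqrt{m\log m}$. Indeed, for random signs, Hoeffding's inequality shows that a given component of $dF(x)$ exceeds $5\sqrt{m\log m}$ in modulus with probability at most $2m^{-12}$. Since $dF$ is $2m^3$-Lipschitz, it suffices to control it on a net of $Cm^9$ points. The $dx^1\wedge dx^3$ component of the mean of $a\wedge dF$ is $\frac12\sum_jj^2/|\eta_j|\ge m/4$. This proves (i) for large $m$.

Any three of the $\eta_j$ are linearly independent. By compactness there is $r>0$ such that, for every unit $\gamma$, we have $|\eta_j\cdot\gamma|\ge r$ for all but at most two $j$. For each $j$ with this property define $c_j$ by
\[
\eta_j\wedge(dx^1\wedge\gamma+c_j\star\gamma)=0 .
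\]
Then $|c_j|\le|\eta_j|/r$, and $dx^1\wedge\gamma+c_j\star\gamma=\eta_j\wedge b_j$ for some covector $b_j$. Summing over these $j$, set $\beta:=\sum\sigma_j\sin(\eta_j\cdot x)b_j$ and $c:=\sum\sigma_jc_j\cos(\eta_j\cdot x)$. The form $d\beta-a\wedge\gamma-c\star\gamma$ consists of at most two terms of norm at most $1$.
\end{proof}

Regard these objects as defined on $\R^4$ and independent of $x^4$, and let $\xi:=dx^4$. Fix $\kappa=\kappa(L)>0$ with $\kappa\|a\|_\infty\le1$ and $6\kappa C_0^2\le1$. Let $\Xi(x)$ be the list of the nine covectors
\[
\tfrac16\bigl(\xi+\kappa^2a(x)\pm\kappa\,dx^i\bigr),\qquad 3\kappa^2dx^i,\qquad i=1,2,3 .
\]
It is essential that the numerical constants in the next lemma do not depend on $L$.

\begin{lemma}\label{l:pointwise}
The following inequalities hold at every point.
\begin{itemize}
\item[(i)] $1\le\sum_{\theta\in\Xi}|\theta|\le1+11\kappa^2$.
\item[(ii)] If $\gamma,\beta$ are as in Lemma \ref{l:periodic} and $P$ is simple, then
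$\langle\xi\wedge\gamma+\kappa^2d\beta,P\rangle\le\sum_{\theta\in\Xi}|\iota_\theta P|$.
\item[(iii)] If $W$ is a $2$-covector with $\iota_\xi W=0$, then
\[
\sum_{\theta\in\Xi}\frac{|\theta\wedge(W+df\wedge\xi)|^2}{|\theta|}\le|W|^2+2\kappa^2\langle W,a\wedge df\rangle+13\kappa^2(1+|W|^2).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Each $b=\kappa^2a\pm\kappa\,dx^i$ is orthogonal to $\xi$ and satisfies $|b|\le2\kappa$. So $1\le|\xi+b|\le1+2\kappa^2$, which gives (i). Moreover
\begin{align*}
|(\xi+b)\wedge(W+df\wedge\xi)|^2&=|W+b\wedge df|^2+|b\wedge W|^2\\
&\le|W|^2+2\langle W,b\wedge df\rangle+4\kappa^2(1+|W|^2).
\end{align*}
The average of the six covectors $b$ is $\kappa^2a$, and the last three elements of $\Xi$ contribute at most $9\kappa^2(1+|W|^2)$. This proves (iii).

To prove (ii), assume $|P|=1$ and set $p:=\iota_{\xi+\kappa^2a}P$. By \eqref{e:three} and the inequality $|p+v|+|p-v|\ge2\max\{|p|,|v|\}$, the right side of (ii) is at least $\max\{|p|,\kappa/3\}+3\kappa^2$. Since $|\langle\star\gamma,P\rangle|=|\xi\wedge\gamma\wedge P|$, the left side is at most $Q+2\kappa^2$, where
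\[
Q:=\langle\gamma,p\rangle+C_0\kappa^2|\xi\wedge\gamma\wedge P| .
\]
If $|p|\le\kappa/6$, then $Q\le\kappa/6+C_0\kappa^2\le\kappa/3$. Otherwise let $t:=\bigl|\gamma-p/|p|\bigr|$. Because $P$ is simple, $p\wedge P=0$, and so $|\xi\wedge\gamma\wedge P|\le t$. Hence
\[
Q\le|p|-\tfrac12|p|t^2+C_0\kappa^2t\le|p|+\frac{C_0^2\kappa^4}{2|p|}\le|p|+3C_0^2\kappa^3\le|p|+\kappa^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{l:twist}
Let $X$, $g\xi$, $U$, $W$ be as in Lemma \ref{l:conc}. Let $R\ge1$, $L>0$ and $\kappa=\kappa(L)$. Assume that $\|U\|_\infty<R+2$, and that there is a constant unit $2$-covector $\Theta$ with $\iota_\xi\Theta=0$ such that
\[
|W|<R\quad\text{and}\quad\langle W,\Theta\rangle>1/R\qquad\text{on }\supp g .
\]
Then for every $\delta>0$ there are a system $Y$ and a form $\lambda$ such that $X\cup Y$ is a barrier and
\begin{gather*}
\|\lambda\|_\infty+\|d\lambda\|_{L^1}<\delta,\qquad\|U+d\lambda\|_\infty<R+2,\qquad\|w_Y-g\|_*\le11\kappa^2\int g+\delta,\\
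\En(Y,U+d\lambda)\le\En((g\xi),U)-\kappa^2\Bigl(\frac{2L}R-13(1+R^2)\Bigr)\int g+\delta .
\end{gather*}
\end{lemma}

\begin{proof}
Every $2$-covector in $\R^3$ is simple. We can therefore choose orthonormal coordinates in which $\xi=dx^4$ and the mean of $a\wedge df$ is $-L'\Theta$, with $L'\ge L$. Apply Lemma \ref{l:conc} with a small $\delta'$ to get $g'$, $\lambda'$ and $A$. Shrink $A$ so that $|W|<R$ on $A$, and take $\zeta\in C_c^\infty(A)$ with $0\le\zeta\le1$ and $\zeta=1$ on $\supp g'$. Define
\[
Y_n(x):=g'(x)\,\Xi(nx),\qquad\lambda_n:=\lambda'+n^{-1}\zeta f(nx)\,\xi .
\]
By Lemma \ref{l:pointwise}(ii) and Lemma \ref{l:replace}, $X\cup Y_n$ is a barrier for large $n$. We have
\[
d\lambda_n=d\lambda'+\zeta\,(df)(nx)\wedge\xi+O(1/n).
\]
Together with Lemma \ref{l:conc} and Lemma \ref{l:pointwise}(i), this gives the first three estimates when $\delta'$ is small and $n$ is large.

On $\supp g'$, the form $U+d\lambda_n$ differs from $W+(df)(nx)\wedge\xi$ by at most $\delta'+O(1/n)$. By Lemma \ref{l:pointwise}(iii) and periodicity,
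\[
\limsup_n\En(Y_n,U+d\lambda_n)\le\int g'\Bigl(|W|^2-2\kappa^2L'\langle W,\Theta\rangle+13\kappa^2(1+R^2)\Bigr)+C\delta',
\]
with $C$ independent of $\delta'$. The last estimate follows, because $\|g'-g\|_*<\delta'$ and $\En((g\xi),U)=\int g|W|^2$.
\end{proof}

\subsection{Iteration}
In Lemma \ref{l:twist}, the ratio between the decrease of $\En$ and the change of the weight is as large as we wish. We exploit this by a minimization.

\begin{proposition}\label{p:step}
Let $X$ be a barrier with $\int w_X<M$, let $\Omega$ be a constant unit $2$-covector, and let $R\ge1$ and $\eps>0$. There are a barrier $X'$ and a form $\lambda$ such that
\[
\|w_{X'}-w_X\|_*<\eps,\quad\|\lambda\|_\infty<\eps,\quad\|\Omega+d\lambda\|_\infty<R+2,\quad\int|\Omega+d\lambda|\,w_{X'}<\frac{4M}R .
\]
\end{proposition}

\begin{proof}
We may assume that $\int w_X+\eps<M$. Fix a coercive system $X_c$ with
\[
\int w_{X_c}<\min\Bigl\{\frac\eps2,\frac M{3R(R+2)}\Bigr\}.
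\]
Call a pair $(Y,\lambda)$ admissible if $X_c\cup Y$ is a barrier, $\|\lambda\|_\infty<\eps$, and $U:=\Omega+d\lambda$ satisfies $\|U\|_\infty<R+2$. Set
\[
J(Y,\lambda):=\En(Y,U)+\Lambda\|w_Y-w_X\|_*,\qquad\Lambda:=2M/\eps .
\]
Define $L$ by $2L/R=13(1+R^2)+11\Lambda+1$, and let $\kappa=\kappa(L)$. The pair $(X,0)$ is admissible and $J(X,0)<M$. So there is an admissible pair with
\begin{equation}\label{e:almostmin}
J(Y,\lambda)<M,\qquad J(Y,\lambda)<\inf J+\frac{\kappa^2M}{18R^2}.
\end{equation}
In particular $\|w_Y-w_X\|_*<\eps/2$ and $\int w_Y<M$.

We may assume that $Y$ consists of blocks $g_i\xi_i$. Indeed, replace each form $\xi$ of $Y$ by the forms $\chi_j\,\xi(x_j)$, where $(\chi_j)$ is a fine partition of unity and $x_j\in\supp\chi_j$. This changes $w_Y$, $\Phi_Y$ on unit $2$-vectors, and the integrand of $\En$ by uniformly small amounts. The barrier property persists because $X_c$ is coercive.

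Let $W_i:=U-\xi_i\wedge\iota_{\xi_i}U$. We claim that
\begin{equation}\label{e:claim}
\sum_i\int_{\{2/R<|W_i|<R\}}g_i\le\frac M{3R^2}.
\end{equation}
Suppose not. Fix an orthonormal basis of the three-dimensional space $\Lambda^2(\xi_i^\perp)$. Wherever $|W_i|>2/R$, the scalar product of $W_i$ with one of the basis elements or their opposites exceeds $1/R$. We can thus choose $\Theta_i$ among these six covectors so that the open sets $A_i:=\{|W_i|<R,\ \langle W_i,\Theta_i\rangle>1/R\}$ satisfy
\[
\sum_i\int_{A_i}g_i>\frac M{18R^2}.
\]

We treat the original blocks one at a time. At step $i$, split $g_i\xi_i$ into $\zeta g_i\xi_i$ and $(1-\zeta)g_i\xi_i$, where $\zeta$ is a cutoff supported in $A_i$ and $\int\zeta g_i$ is close to $\int_{A_i}g_i$. Here $A_i$ is computed with the current form $U$. Apply Lemma \ref{l:twist} to $\zeta g_i\xi_i$ with a small $\delta$. The new pair is admissible, and $U$ stays bounded and changes by less than $\delta$ in $L^1$. So, as $\delta\to0$, the change in the contribution of the other forms to $\En$ tends to zero, and so does any loss in $\int_{A_j}g_j$ for $j>i$. By the choice of $L$, step $i$ lowers $J$ by at least $\kappa^2\int_{A_i}g_i$, up to an arbitrarily small error. After finitely many steps we contradict \eqref{e:almostmin}. This proves \eqref{e:claim}.

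Splitting according to the size of $|W_i|$, we now get
\[
\sum_i\int g_i|W_i|\le\frac2R\int w_Y+R\,\frac M{3R^2}+\frac{\En(Y,U)}R<\frac{10M}{3R}.
\]
Finally, apply Lemma \ref{l:conc} to each block in turn, each time with $\delta$ small in terms of the previous choices. Again $U$ stays bounded and changes arbitrarily little in $L^1$. We obtain an admissible pair $(Y',\lambda')$ with $\|w_{Y'}-w_X\|_*<\eps/2$ and $\int|\Omega+d\lambda'|\,w_{Y'}<11M/(3R)$. Then $X':=X_c\cup Y'$ and $\lambda'$ are as required.
\end{proof}

\begin{proposition}\label{p:measure}
There are barriers $X_n$ such that $w_{X_n}\Leb^4$ converges weakly to a finite measure $\mu$ with the following property. For all $2\le k\le d-2$, the measure $\nu:=\mu\times\Leb^{k-2}\times\delta_0$ on $\R^4\times\R^{k-2}\times\R^{d-k-2}$ is $k$-singular.
\end{proposition}

\begin{proof}
Take a barrier $X_0$ and $M>\int w_{X_0}$. Let $(\Omega_n,R_n)_{n\ge1}$ list, each infinitely often, all pairs consisting of a covector $dx^i\wedge dx^j$, $1\le i<j\le4$, and a positive integer. Apply Proposition \ref{p:step} to $X_{n-1}$, $\Omega_n$, $R_n$ to obtain $X_n$ and $\lambda_n$. We choose $\eps=\eps_n\le2^{-n}$ so small that the strict inequalities
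\[
\int w_{X_n}<M,\qquad\int|\Omega_l+d\lambda_l|\,w_{X_n}<\frac{4M}{R_l}\quad(1\le l\le n)
\]
hold at every stage. The weights form a Cauchy sequence for $\|\cdot\|_*$. They converge weakly to a measure $\mu$ on $\overline{O'}$, and $\int|\Omega_l+d\lambda_l|\,d\mu\le4M/R_l$ for all $l\ge1$.

If $\nu$ is not $k$-singular, by restriction we find a real flat $k$-chain $S\neq0$ with $\mu_S\le C\nu$. It is supported in $\R^{k+2}$, so it equals its orthogonal projection onto $\R^{k+2}$ \cite[4.1.15]{Fe}. Every coordinate $k$-covector of $\R^{k+2}$ has the form $\Omega\wedge\alpha$, with $\Omega=dx^i\wedge dx^j$ and $i<j\le4$.

Fix such a covector, a test function $\varphi$ and a positive integer $R$. Let $n\to\infty$ along the indices with $(\Omega_n,R_n)=(\Omega,R)$. Then $S(\varphi\,d\lambda_n\wedge\alpha)\to0$. For a normal current this follows from $\|\lambda_n\|_\infty\to0$ by integration by parts, and it extends to limits in mass because $|d\lambda_n|\le R+3$. Hence
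\[
|S(\varphi\,\Omega\wedge\alpha)|=\lim_n|S(\varphi\,(\Omega+d\lambda_n)\wedge\alpha)|\le C/R,
\]
with $C$ independent of $R$. Letting $R\to\infty$ gives $S=0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{t:counter} and Corollary \ref{c:questions}}\label{s:group}

Let $w_n:=w_{X_n}$ and $\mu$ be given by Proposition \ref{p:measure}.

\subsection{The group}
For an integral polyhedral $1$-cycle $B$ in $\R^4$, let
\[
\|B\|_n:=\inf\Bigl\{\int w_n\,d\mu_Z:\ Z\text{ integral polyhedral},\ \bd Z=B\Bigr\}.
\]
For $j\ge0$ put $h=h_j:=2^{-j}$, and let $\mathscr G_j$ be the cubical complex with vertices $h\Z^4$. For an oriented edge $e$ of $\mathscr G_j$ and $t\in[0,1]^4$, let $e_t$ be the push-forward of $[\frac12,1]\times e$ under $(r,y)\mapsto y+rht$. Let $\mathscr B$ be the countable group of maps from $[0,1]^4$ to polyhedral $1$-cycles generated by
\[
c_j(\sigma):t\mapsto\bd(\sigma+ht),\qquad b_j(e):t\mapsto\bd e_t,
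\]
where $j\ge0$, and $\sigma$ and $e$ range over the oriented squares and edges of $\mathscr G_j$. For $B\in\mathscr B$ the function $t\mapsto\|B(t)\|_n$ is continuous, and we set
\[
\|B\|:=\limsup_{n\to\infty}\int_{[0,1]^4}\|B(t)\|_n\,dt .
\]
Using the fillings $\sigma+ht$ and $e_t$, Fubini's theorem and $w_n\Leb^4\rightharpoonup\mu$, we find
\begin{equation}\label{e:coeff}
\|c_j(\sigma)\|\le h^{-2}\mu(\sigma+[0,h]^4),\qquad\|b_j(e)\|\le16h^{-2}\mu(e+[0,h]^4).
\end{equation}
Thus $\|\cdot\|$ is finite, even and subadditive on $\mathscr B$. We let $G$ be the completion of $\mathscr B/\{\|\cdot\|=0\}$. By \eqref{e:coeff}, $c_j$ and $b_j$ define finitely supported $G$-valued cochains on $\mathscr G_j$.

\subsection{The cycle}
For a cell $\sigma$ of $\mathscr G_j$, let $\sigma^*$ be the dual cell, namely the orthogonal cube of complementary dimension with the same center and side $h$. We orient it so that its intersection number with $\sigma$ is $1$. For a finitely supported cochain $c$, the polyhedral $G$-chain $c^*:=\sum_\sigma c(\sigma)\sigma^*$ satisfies $\bd c^*=\pm(c\circ\bd)^*$.

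\begin{proposition}\label{p:cycle}
The chains $P_j:=c_j^*$ converge in flat norm to a nonzero $2$-dimensional $G$-cycle $T$ with $\mu_T\le C\mu$.
\end{proposition}

\begin{proof}
Since $c_j\circ\bd=0$, each $P_j$ is a cycle. By \eqref{e:coeff}, $\mu_{P_j}(\sigma^*)\le\mu(\sigma+[0,h]^4)$. So the $P_j$ have bounded masses and lie within distance $Ch$ of $\overline{O'}$. Moreover $\limsup_j\int\varphi\,d\mu_{P_j}\le C\int\varphi\,d\mu$ for every continuous $\varphi\ge0$.

\emph{Convergence.} For a square $\sigma$ of $\mathscr G_j$, let $c_j'(\sigma)$ be the sum of the values of $c_{j+1}$ on its four subsquares. This is the map $t\mapsto\bd(\sigma+ht/2)$. Applying $\bd\bd=0$ to the prism between $\sigma+ht/2$ and $\sigma+ht$ gives $c_j-c_j'=b_j\circ\bd$. By \eqref{e:coeff},
\[
\Flat\bigl(P_j-(c_j')^*\bigr)\le\M(b_j^*)\le Ch .
\]
Let $\psi_1:\R\to\R$ map $ih+[-\frac h4,\frac h4]$ affinely and increasingly onto $ih+[-\frac h2,\frac h2]$ for each $i\in\Z$, and be constant between these intervals. Let $\psi:\R^4\to\R^4$ act by $\psi_1$ on each coordinate. If a square $\tau$ of $\mathscr G_{j+1}$ lies in a square $\sigma$ of $\mathscr G_j$, then $\psi_\sharp\tau^*=\sigma^*$. Otherwise $\psi_\sharp\tau^*=0$. Hence $\psi_\sharp P_{j+1}=(c_j')^*$. Since $\psi$ is $2$-Lipschitz and $|\psi(x)-x|\le h$, the homotopy formula gives $\Flat(P_{j+1}-(c'_j)^*)\le Ch$.

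Thus $(P_j)$ is a Cauchy sequence. Its limit $T$ is a cycle, and $\mu_T\le C\mu$ by \eqref{e:lsc}.

\emph{Nontriviality.} Fix $r>0$ such that the $2r$-neighborhood of $\Gamma$ misses $\overline{O'}$, and let $j$ be large. The cycle $P_j$ does not meet $\Gamma+y$ for $|y|<r$. So the intersection number $P_j\cdot(D+y)\in G$ is the same for all such $y$ at which the intersection is transversal. Taking $y=0$, we see that up to sign it equals
\[
g_j:=\sum_{\sigma\subset D}c_j(\sigma),
\]
the class of the map $t\mapsto\Gamma+ht$.

If $Z$ is integral polyhedral and $\bd Z=\Gamma+ht$, then $Z(d\lambda_0)=1$, and the restriction of $Z$ to $O$ belongs to $\mathscr Z$. Since $X_n$ is a barrier, $\int w_n\,d\mu_Z>1$. Hence $\|g_j\|\ge1$.

Suppose that $T=0$. Then $\Flat(P_j)\to0$, and the cone construction gives polyhedral $G$-chains $S_j$ with $\bd S_j=P_j$ and $\M(S_j)\to0$. For almost every $y$ we have $P_j\cdot(D+y)=\pm S_j\cdot(\Gamma+y)$. Therefore
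\[
\Leb^4(B(0,r))\le\int_{\R^4}\|S_j\cdot(\Gamma+y)\|\,dy\le\M(\Gamma)\,\M(S_j)\to0,
\]
where the second inequality is checked on one simplex and one segment at a time. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:counter}]
For $k=2$, take the cycle $T$ of Proposition \ref{p:cycle} and regard it as a cycle in $\R^d$. Its mass measure is $2$-singular by Proposition \ref{p:measure}.

For $k\ge3$, translate $T$ so that it is supported in $\{x^4>1\}$. Let $\Sigma$ be the oriented boundary of $[-1,1]^{k-1}$, and define
\[
\Psi(x,y):=(x^1,x^2,x^3,x^4y)\in\R^{k+2}\subset\R^d,\qquad (x,y)\in\R^4\times\R^{k-1}.
\]
Then $\Psi_\sharp(T\times\Sigma)$ is a $k$-cycle of finite mass. For each open face $Q$ of $\Sigma$, the map $\Psi$ is a diffeomorphism from $\{x^4>0\}\times Q$ onto an open subset of $\R^{k+2}$, and these subsets are disjoint. The chain $T\times Q$ is nonzero, because its slices over the points of $Q$ are copies of $T$. Its mass measure is at most $\mu_T\times\Leb^{k-2}$. Hence $\Psi_\sharp(T\times\Sigma)\neq0$, and its mass measure is $k$-singular by Proposition \ref{p:measure}.

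In both cases a translation and a dilation move the cycle into $K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:questions}]
If $k\in\{1,d-1\}$, Theorem \ref{t:main} gives a real flat chain $N\res E=\tau\mu_T$ with $\tau\ne0$ almost everywhere. By Theorem \ref{t:AM}(ii), $V_k(\mu_T,\cdot)\ne\{0\}$ almost everywhere.

If $2\le k\le d-2$ and $T$ is given by Theorem \ref{t:counter}, then $V_k(\mu_T,\cdot)=\{0\}$ almost everywhere. Otherwise a bounded Borel section $\tau$ would give a nonzero real flat chain $\tau\mu_T$. This proves (i).

For (ii), apply Theorem \ref{t:AM}(iii) to $N\res E$. We get $\mu_T\le\int_I\mu_{R_t}\,dt$, and the two measures have the same total mass, so they coincide.
\end{proof}

\end{document}
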